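\documentclass[aps,pra,floatfix,twocolumn]{revtex4-1}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\begin{document}

\title{\textit{In situ} imaging of vortex positions and circulations in Bose-Einstein condensates by resonant labeling of the cores}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
To follow vortex dynamics within one Bose-Einstein condensate (BEC), an image must locate each vortex, give its circulation, and leave the BEC intact. We propose a spectroscopic form of dark-field imaging for this purpose. A weak pulse with spatial profile $x\mp iy$, detuned below a hyperfine transition by about a quarter of the chemical potential, loads a few atoms into a bound state in the core of every vortex of one sign. Vortex-free fluid at rest has no resonance at this frequency. We show analytically, at zero temperature and to first order in the drive, that an isolated vortex is detected with error probability $p$ by removing $\ln(1/2p)$ atoms, and we bound the errors for arbitrary distributions of well-separated moving vortices. In contrast, single-pass dispersive imaging must scatter a number of photons proportional to the area of the BEC. For a two-dimensional $^{87}$Rb BEC of radius 25~$\mu$m, the ideal costs are five atoms per vortex and more than 2800 scattered photons, respectively.
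\end{abstract}

\maketitle

The incompressible flow of a two-dimensional (2D) superfluid is fixed by the positions and circulations of its vortices. These quantities are central to experiments on vortex clustering~\cite{Gauthier,Johnstone}, vortex collisions~\cite{Kwon}, and quantum turbulence~\cite{Review} in Bose-Einstein condensates (BECs). Turbulent motion does not repeat from one BEC to the next, so trajectories must be recorded within a single sample. Wilson \textit{et al.}~\cite{Wilson} showed that dark-field imaging can locate bare vortex cores in a trapped BEC, but their probe destroyed the sample and gave no information on circulation. Here we propose an \textit{in situ} method in which a few atoms are resonantly transferred into a state bound inside each core and then imaged. The transfer selects the sign of circulation, and the number of atoms removed scales with the number of vortices rather than with the area of the BEC. All of our results are theoretical.

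The established way to record vortex motion in one BEC is to extract and expand a small fraction of the cloud for each frame~\cite{Freilich,Serafini}. Circulation can be found by velocity-selective Bragg scattering~\cite{Blakie,Seo,Johnstone} or by tilting the cloud~\cite{Powis}, and slow-light~\cite{Artoni} and matter-wave Fourier filters~\cite{Murthy} have also been proposed. Most recently, Zhang \textit{et al.}~\cite{Zhang} mapped the velocity field around vortices by shearing interferometry, and Kath \textit{et al.}~\cite{Kath} obtained vortex positions and signs in single shots by Bragg scattering along two axes. Both of these measurements consume the BEC. Cores filled with a macroscopic second component can be watched continuously~\cite{Filled}, although the filling changes their size and motion.

Several ingredients of our method are known. The bound states of an impurity atom in a vortex were studied in Refs.~\cite{Gallemi,Braz,Edmonds}. Hyperfine transitions that transfer orbital angular momentum have been used to create vortices~\cite{Williams,Matthews,Wright}, and Mondal \textit{et al.}~\cite{Mondal} showed that the rate of such a transition depends on the handedness of the light relative to a vortex in the BEC. Core states are used to image vortices in superconductors~\cite{Hess}, as are trapped tracers in helium~\cite{Yarmchuk}. What we add is the use of the core resonance to load tracers from the BEC itself, with one pulse that acts on all vortices of a given sign wherever they are, together with bounds on its cost and errors.

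Our approach uses a 2D BEC with bulk density $n$ and chemical potential $\mu$, and a second hyperfine state whose atoms we call labels. We assume that a label feels the same trap $V$ and the same interaction with the BEC as a condensate atom. Unless units are shown, lengths are in healing lengths $\xi=\hbar/\sqrt{2m\mu}$, energies in $\mu$, and times in $\hbar/\mu$. The condensate and label amplitudes, in units of $\sqrt n$, obey
\begin{equation}
i\partial_t\psi=h\psi,\qquad i\partial_t\chi=h\chi+F(t)\,\bar z\,\psi
\label{model}
\end{equation}
to first order in the drive. Here $h=-\nabla^2-W$, $W=1-V-|\psi|^2$, and $\bar z=x-iy$, and the drive frequency is measured from the bare hyperfine splitting. A coupling proportional to $\bar z$ can be supplied by a wide Laguerre-Gauss beam in a copropagating Raman pair~\cite{Wright}, or by a quadrupole radio-frequency field in a two-photon transition. In this mean-field description the labels have Poisson statistics, with mean number $N_L=n\xi^2\|\chi\|^2$, where $\|\cdot\|$ is the $L^2$ norm. After the pulse they are imaged with light that is far from resonance for the BEC~\cite{Ramanathan}.

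We take a pulse of duration $\tau\ge1$ with
\begin{equation}
F=\ddot a,\qquad a(t)=A(t)\,e^{iE_bt},\qquad A(t)=A_0\,\alpha(t/\tau).
\label{pulse}
\end{equation}
The profile $\alpha\ge0$ vanishes with its first derivative at both ends of $[0,1]$, and $E_b$ is the binding energy found below. This form makes the origin of $\bar z$ irrelevant. With $\mathcal D=\partial_x-i\partial_y$, we have $[h,\bar z]=-2\mathcal D$ and $[h,\mathcal D]=(\mathcal DW)$. Substituting $\chi=-i\dot a\bar z\psi+2a\mathcal D\psi+\eta$ in Eq.~(\ref{model}), as in the passage to the acceleration gauge~\cite{Henneberger}, gives
\begin{equation}
i\partial_t\eta=h\eta+2a(t)\,(\mathcal DW)\,\psi ,
\label{force}
\end{equation}
with $\eta(0)=0$ and $\chi(\tau)=\eta(\tau)$. Since $h(t)$ generates a unitary evolution, any time-dependent $\psi$ satisfies
\begin{equation}
\|\chi(\tau)\|\le2\int_0^\tau A(t)\,\|\psi\nabla W\|\,dt .
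\label{cost}
\end{equation}
Labels are thus produced only where the atoms feel a net force $\nabla W$. This force vanishes in a uniform flow and in the Thomas-Fermi bulk of a BEC at rest in any trap.

The detuning also keeps edges and steady flows dark. For a stationary state, $h\psi=0$, Eq.~(\ref{model}) gives $\chi(\tau)=-ie^{-ih\tau}\hat F(h)\bar z\psi$, where $\hat F(E)=\int Fe^{iEt}dt=-E^2\hat A(E+E_b)$. If $\psi=|\psi|e^{i\vartheta}$ has no vortices, then $h|\psi|=-|\nabla\vartheta|^2|\psi|$. For any function $u=|\psi|v$, integration by parts gives
\begin{equation}
\langle u|h|u\rangle=\int|\psi|^2\left(|\nabla v|^2-|\nabla\vartheta|^2|v|^2\right)d^2r .
\end{equation}
The spectrum of $h$ therefore lies above $E_{\min}=-\max|\nabla\vartheta|^2$, and a trapped cloud of $N$ atoms has
\begin{equation}
N_L\le N\langle r^2\rangle\sup_{E\ge E_{\min}}|\hat F(E)|^2 .
\label{dark}
\end{equation}
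We have $E_{\min}>-E_b$ whenever the flow speed is below $\sqrt{2E_b}\approx0.7$ times the bulk speed of sound. For infinitely differentiable $\alpha$, the supremum in Eq.~(\ref{dark}), divided by $|\hat F(-E_b)|^2$, then falls faster than any power of $\tau$.

For the ground state, Eq.~(\ref{dark}) holds with $E_{\min}=0$ even without the mean-field approximation. The lowest energy of a spin-independent Hamiltonian, over all permutation symmetries, belongs to its nodeless bosonic ground state $|0\rangle$~\cite{Eisenberg}. Every state $|\nu\rangle$ with one label thus has $E_\nu\ge E_0$. To lowest order in the drive, $N_L=\sum_\nu|\hat F(E_\nu-E_0)|^2|\langle\nu|O|0\rangle|^2$, where $O=\sum_i\bar z_i\sigma_i^+$ flips one atom, and $\langle0|O^\dagger O|0\rangle=N\langle r^2\rangle$ gives the bound. Quantum depletion therefore adds no resonant background.

As a first test of the method, we consider an isolated vortex $\psi=f(r)e^{is\theta}$ with $s=\pm1$ and $V=0$. Its profile is the positive solution of
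\begin{equation}
\mathcal N[f]\equiv f''+\frac{f'}{r}-\frac{f}{r^2}+(1-f^2)f=0
\label{profile}
\end{equation}
that vanishes linearly at the origin and tends to 1, with $f'=O(r^{-3})$ at large $r$~\cite{Chen}. A label sees $h_0=-\nabla^2-W_0$, where $W_0=1-f^2$. The continuum of $h_0$ starts at zero. Its ground state $\phi(r)$, which we normalize, is positive and nondegenerate, with energy $-E_b$. There are no negative energies for angular momenta $|\ell|\ge1$, because $f$ is a nodeless zero-energy solution for $|\ell|=1$.

The binding energy can be bracketed without solving Eq.~(\ref{profile}). A comparison argument~\cite{note1} gives
\begin{equation}
(1+r^2/r_0^2)^{-2}\le W_0\le\frac{4}{r^2+4},\qquad r_0^2=\frac{23}{4}.
\label{Wbounds}
\end{equation}
In the shallower of these wells, the trial function $(1+r^2/r_0^2)^{-k}$ has energy $(2k-1)(2k/r_0^2-1)/(2k+1)$. The choice $k=4/3$ gives $E_b\ge185/759$. Next, multiplying Eq.~(\ref{profile}) by $r^2f'$ and integrating gives the known identity $\int W_0^2\,d^2r=2\pi$~\cite{Brezis}. The sharp Gagliardo-Nirenberg inequality~\cite{Weinstein} states that $\int\phi^4d^2r\le2K/N_T$, where $K=\|\nabla\phi\|^2$ and $N_T\approx11.70$ is the squared norm of the Townes soliton. By the Cauchy-Schwarz inequality, $-E_b\ge K-2\sqrt{\pi K/N_T}\ge-\pi/N_T$. Hence
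\begin{equation}
0.243<E_b<0.269,
\label{Eb}
\end{equation}
consistent with the numerical value of about 0.25 in Ref.~\cite{Edmonds}. The state is also compact. Since $\langle x\phi|h_0+E_b|x\phi\rangle=1$ and $x\phi$ has $|\ell|=1$, we have $\langle x^2\rangle\le1/E_b$. A single label marks its vortex with an rms error below $2.1\,\xi$ per axis, before optical blurring.

For this vortex, the source in Eq.~(\ref{force}) is $a(t)S_s$, with
\begin{equation}
S_s=2W_0'(r)f(r)\,e^{i(s-1)\theta}.
\end{equation}
For $s=-1$ it has $\ell=-2$, a channel with no bound state. For $s=+1$ it has $\ell=0$, and the commutators above give $S_+=-h_0^2\,\bar z\psi$. Its overlap with $\phi$ is therefore $-\Lambda$, where
\begin{equation}
\Lambda=E_b^2\int rf\phi\,d^2r>13E_b^2 .
\label{Lambda}
\end{equation}
The inequality is derived in note~\cite{note2}. Projecting Eq.~(\ref{force}) on $\phi$ shows that the core of a positive vortex receives on average
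\begin{equation}
\lambda=n\xi^2\left(\Lambda\int_0^\tau A\,dt\right)^2
\label{lambda}
\end{equation}
labels, while the core state of a negative vortex receives none. All other states are off resonance. Replacing $\bar z$ by $x+iy$ exchanges the two signs, so a pair of pulses, each followed by a readout, gives a signed vortex map.

As a baseline, we ask how cheaply a probe of the density can find a vortex. Suppose that a uniform BEC of radius $R$ contains, with equal probability, either no vortex or one vortex at a uniformly distributed position $\mathbf X$. In this paragraph and the next we restore units and neglect edge effects. A coherent beam of arbitrary profile $\beta(\mathbf r)$, containing $\int|\beta|^2d^2r$ photons, crosses the thin sample once. Below saturation its amplitude is multiplied by
\begin{equation}
T=\exp\left[-\frac{\sigma_0n|\psi|^2}{2(1-2i\Delta/\Gamma)}\right],
\end{equation}
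where $\sigma_0$, $\Delta$, and $\Gamma$ are the resonant cross section, detuning, and linewidth. Let $\sigma=\sigma_0/(1+4\Delta^2/\Gamma^2)$. In the dispersive regime $n\sigma\ll1$, the BEC spontaneously scatters $N_{\rm sc}=n\sigma\int|\beta|^2d^2r$ photons, and the vortex changes $T$ by $|\delta T|\le\sqrt{\sigma_0\sigma}\,nW_0/2$. The two possible output states have squared overlap $e^{-Q}$, with $Q=\int|\beta\,\delta T|^2d^2r$, and no measurement distinguishes them with error probability below $e^{-Q}/4$~\cite{Helstrom}. The identity $\int W_0^2d^2r=2\pi\xi^2$ bounds the average of $Q$ over $\mathbf X$ by $n\sigma_0\xi^2N_{\rm sc}/2R^2$. By Jensen's inequality, an error probability $p$ requires
\begin{equation}
N_{\rm sc}\ge\frac{2R^2}{n\sigma_0\xi^2}\ln\frac{1}{4p}.
\label{optical}
\end{equation}
This bound, a vortex counterpart of the limit of Ref.~\cite{Hope}, holds for every mask, numerical aperture, and detector.

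Extracting a uniform copy of the BEC has a similar cost; see Ref.~\cite{Negretti} for the case of density imaging. A coherent copy of $N_c$ atoms has quantum Fisher information $(4N_c/\pi R^2)\int|\partial_x\psi|^2d^2r$ for the vortex coordinate, and the integral is $\pi\ln(R/\xi)$ to logarithmic accuracy. Whatever expansion, filtering, or interferometry is then applied to the copy, an unbiased precision $\delta X$ requires $N_c\ge R^2/[4\,\delta X^2\ln(R/\xi)]$. Labeling avoids both area laws. For a long pulse of the appropriate handedness, the only error is to load no label, so $p=e^{-\lambda}/2$ and
\begin{equation}
\lambda=\ln\frac1{2p}.
\label{labelcost}
\end{equation}
Any method that outputs a coherent state of $N_c$ atoms when the vortex is present, and vacuum otherwise, has $Q=N_c$ and needs $N_c\ge\ln(1/4p)$. Equation~(\ref{labelcost}) exceeds this minimum by less than one atom. Bragg scattering is not covered by the two area laws and can also suppress the bulk signal. It selects a velocity in the laboratory frame, however, so its response to a vortex depends on the surrounding flow~\cite{Seo}.

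To image a distribution of vortices, we must allow the cores to move during the pulse. Consider $N_v$ vortices with signs $s_j$ and trajectories $\mathbf X_j(t)$ whose separations remain at least $b\ge1$. Let $\mathbf y_j=\mathbf r-\mathbf X_j$. For real phases $\gamma_j(t)$, define the Galilean factors and residual potentials
\begin{align}
G_j&=\exp\left[i\left(\gamma_j+\dot{\mathbf X}_j\cdot\mathbf y_j/2\right)\right],\\
U_j&=W-W_0(\mathbf y_j)-\dot\gamma_j+|\dot{\mathbf X}_j|^2/4-\ddot{\mathbf X}_j\cdot\mathbf y_j/2 .
\end{align}
Let $\zeta_j=\zeta(|\mathbf y_j|/b)$ be a fixed smooth cutoff, equal to 1 for $|\mathbf y_j|<b/4$ and to 0 for $|\mathbf y_j|>b/2$. We measure the departure of $\psi$ from a set of undistorted cores by a number $\epsilon$ such that, throughout the pulse,
\begin{gather}
|U_j|\le\epsilon\,(1+|\mathbf y_j|)\quad\text{for }|\mathbf y_j|<b/2,\label{hyp1}\\
\Big\|2(\mathcal DW)\psi-\sum_jG_j\zeta_jS_{s_j}(\mathbf y_j)\Big\|\le\epsilon\sqrt{N_v}.\label{hyp2}
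\end{gather}
A uniformly moving isolated vortex has $U_j=0$ at any velocity. Our main result is that Eqs.~(\ref{hyp1}) and (\ref{hyp2}) imply
\begin{equation}
\sqrt{n}\,\xi\,\chi(\tau)=ie^{iE_b\tau}\sqrt\lambda\sum_{j:\,s_j=+1}G_j\zeta_j\phi(\mathbf y_j)+\chi_{\rm err},
\label{main}
\end{equation}
where
\begin{equation}
\|\chi_{\rm err}\|^2\le\delta^2\lambda N_v,\qquad
\delta=C\left[\frac1\tau+\left(\epsilon+\frac1{b^2}\right)\tau\right].
\label{delta}
\end{equation}
Here and below, $C$ denotes constants that depend only on $\alpha$ and $\zeta$. They do not depend on the area, on $N_v$, or on the vortex velocities. The positions in Eq.~(\ref{main}) are those at the end of the pulse, so vortex motion during labeling does not blur the image.

To prove this, set $\Lambda_+=\Lambda$ and $\Lambda_-=0$. The function $S_s+\Lambda_s\phi$ is orthogonal to $\phi$, and $-E_b$ is an isolated simple eigenvalue of $h_0$. There is therefore a unique $w_s$ orthogonal to $\phi$ with $(h_0+E_b)w_s=S_s+\Lambda_s\phi$. Define
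\begin{equation}
u_s(\mathbf y,t)=e^{iE_bt}\left[i\Lambda_s\phi\int_0^tA\,dt'-A(t)\,w_s\right].
\end{equation}
Direct substitution gives $(i\partial_t-h_0)u_s=aS_s-i\dot Ae^{iE_bt}w_s$. Both $\phi$ and $w_s$ are finite in the norm $\|u\|_*=\|(1+|\mathbf y|)u\|+\|(1+|\mathbf y|)\nabla u\|$~\cite{note3}, so $\|u_s\|_*\le CA_0\tau$. For any function $u$, the chain rule gives
\begin{equation}
(i\partial_t-h)\left[G_j\,u(\mathbf y_j,t)\right]=G_j\,(i\partial_t-h_0+U_j)\,u,
\end{equation}
with the time derivative on the right taken at fixed $\mathbf y_j$. Now put $\Xi=\sum_jG_j\zeta_ju_{s_j}$. Using Eq.~(\ref{force}),
\begin{align}
(i\partial_t&-h)(\Xi-\eta)=a\Big[\sum_jG_j\zeta_jS_{s_j}-2(\mathcal DW)\psi\Big]\nonumber\\
&+\sum_jG_j\Big(U_j\zeta_ju_{s_j}+[\nabla^2,\zeta_j]u_{s_j}-i\dot Ae^{iE_bt}\zeta_jw_{s_j}\Big).
\end{align}
The first line has norm at most $\epsilon A\sqrt{N_v}$. In the second line, the three terms have norms at most $\epsilon\|u_{s_j}\|_*$, $Cb^{-2}\|u_{s_j}\|_*$, and $C|\dot A|$. For the middle term we used $|\nabla\zeta_j|\le C/b$ and $|\nabla^2\zeta_j|\le C/b^2$, and the fact that both vanish for $|\mathbf y_j|<b/4$. Terms with different $j$ have disjoint supports and add in quadrature. Since $\Xi(0)=\eta(0)=0$, unitarity gives
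\begin{equation}
\|\Xi(\tau)-\eta(\tau)\|\le CA_0\sqrt{N_v}\left[1+(\epsilon+b^{-2})\tau^2\right].
\end{equation}
Equations~(\ref{main}) and (\ref{delta}) follow because $A(\tau)=0$ and $\sqrt\lambda=\sqrt n\,\xi\Lambda A_0\tau\int_0^1\alpha$.

These bounds translate directly into counts. If $N_+$ vortices are positive, the pulse removes on average at most $\lambda(\sqrt{N_+}+\delta\sqrt{N_v})^2$ atoms. At most $\lambda\delta^2N_v$ of them lie outside the discs of radius $b/2$ around positive vortices. Within the disc of vortex $j$, the label amplitude has norm at least $\sqrt\lambda(1-\delta_j)$, with $\sum_j\delta_j^2\le\delta^2N_v$ after enlarging $C$ to absorb the exponentially small tail of $\phi$. Take $\lambda\ge1$. A disc with $\delta_j\le1/2\lambda$ is empty with probability at most $e^{1-\lambda}$, and at most $4\lambda^2\delta^2N_v$ discs have larger $\delta_j$. The expected number of missed vortices thus obeys
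\begin{equation}
N_{\rm miss}\le N_v\left(e^{1-\lambda}+4\lambda^2\delta^2\right).
\end{equation}
For small $\delta$, a complete signed map costs of order $N_v\ln N_v$ atoms. In the point-vortex regime~\cite{Neu}, we expect $\epsilon$ to be of order $b^{-2}$ up to logarithms, because a uniform flow is absorbed in $G_j$ and the leading distortion is the strain from neighboring vortices. A pulse with $\tau\sim b$ would then give $\delta\sim1/b$. This estimate of $\epsilon$ is heuristic, and Eq.~(\ref{delta}) does not rely on it.

We now estimate the performance for $^{87}$Rb, with the BEC in $|F=1,m_F=-1\rangle$ and labels in $|2,+1\rangle$. We take $\xi=0.4~\mu$m, as in Ref.~\cite{Wilson}, and a flat-bottomed trap with $R=25~\mu$m and $n=40~\mu{\rm m}^{-2}$. This corresponds to $8\times10^4$ atoms, an axial trap frequency of 1~kHz, and $\mu=2\pi\hbar\times360$~Hz. The approximations $W_0\approx(1+r^2/6)^{-2}$ and $\phi\propto(1+r^2/6)^{-3/2}$ give $E_b\approx0.25$, $\Lambda=2\int\phi|W_0'|f\,d^2r\approx2.1$, and $\int\phi^4d^2r\approx0.04$. The detuning is then about 90~Hz. A pulse with $A=A_0\sin^2(\pi t/\tau)$ and $\tau=60$, or 26~ms, gives $\lambda=5$ for $A_0\approx0.014$. Five labels locate a vortex to better than 0.4~$\mu$m per axis before optical blurring, and Eq.~(\ref{labelcost}) gives $p\approx0.003$. For the same $p$ and $\sigma_0=0.29~\mu{\rm m}^2$, Eq.~(\ref{optical}) requires more than 2800 scattered photons, or nearly 4\% of the atom number in every frame. A signed map of 20 vortices uses about 100 labels, or 0.13\% of the atoms.

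The first-order treatment requires the transient label amplitude $|\dot a|R$ at the edge of the cloud to be small; here it is about 0.2. The associated light shift, $2E_b|\dot a|^2R^2\approx0.02$, and the mean-field shift from the labels, of order $(\lambda/n\xi^2)\int\phi^4d^2r\approx0.03$, are below the pulse bandwidth of 0.15. Larger clouds need longer pulses. Alternatively, the substitution leading to Eq.~(\ref{force}) shows that the spin-orbit coupling $2i\dot a\mathcal D\psi$ produces the same final $\chi$ with no growth toward the edge. The interstate scattering length of $^{87}$Rb is 2.4\% below that of the BEC~\cite{Egorov}. This shifts each label level by at most $0.024\max|\psi|^2$, about a tenth of $E_b$, and preserves the angular selection rule.

Temperature and readout add backgrounds that do grow with area. A thermal quasiparticle can be converted into a label at the resonant frequency. At leading order in Bogoliubov theory, this process yields
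\begin{equation}
N_{\rm th}\approx\frac{\pi R^2}{\xi^2}\,\frac{E_b^2\,n_B}{2(1-E_b)^3}\int_0^\tau|\dot a|^2dt
\label{thermal}
\end{equation}
labels, where $n_B$ is the Bose occupation of the resonant mode~\cite{note4}. At a thermal energy equal to $\mu$, our example gives about 0.7 stray labels over the whole cloud, which can be rejected by requiring two labels per vortex. The readout must detect single atoms, as has been done in free space by microsecond fluorescence pulses~\cite{Bergschneider,Litvinov}. With 200 photons per label near saturation, the 6.8-GHz hyperfine splitting limits scattering by the BEC to a fraction of order $10^{-4}$, or fewer than ten atoms. A detection efficiency below unity raises the required $\lambda$ in inverse proportion.

The main effects that we have not treated are collisions of recoiling labels with the BEC and the accumulated second-order back-action over many frames. Equation~(\ref{delta}) is also uninformative for cores only a few healing lengths apart, or in the presence of strong short-wavelength sound. The healing layer at a wall contributes to $\epsilon$ as well, and we have shown that it is dark only for the stationary vortex-free states of Eq.~(\ref{dark}). In a harmonic trap the resonance follows the local density, so the detuning would have to be swept.

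We have shown that the bound state in a vortex core provides a dark-field signal that selects circulation, follows moving vortices, and costs a few atoms per vortex. For dilute vortices this cost lies far below the quantum limit of single-pass dispersive imaging. If the readout can be made gentle enough, repeated labeling should give the signed trajectories of many vortices in one BEC, and with them a direct record of the dynamics of 2D quantum turbulence.

\begin{thebibliography}{99}
\bibitem{note1} Let $f_-=r/\sqrt{r^2+4}$ and $f_+^2=1-(1+r^2/r_0^2)^{-2}$. Then $\mathcal N[f_-]=3r^3(r^2+4)^{-5/2}>0$. Write $f_+=rq^{-1/2}$, with $q=r_0^2(v-1)^2/v$ and $v=2+r^2/r_0^2$. With dots denoting derivatives with respect to $r^2$ in this note, $\mathcal N[f_+]=rq^{-5/2}[3r^2\dot q^2-2r^2q\ddot q-4q\dot q+q^2-r^2q]$. The bracket equals $-r_0^2(v-1)^2v^{-4}P(v)$, where $P=v^3-r_0^2v^2+9v-2$. For $r_0^2=23/4$, $P=(v-11/4)^2(v-1/4)+(4v-7)/64$, which is positive for $v\ge2$. Thus $\mathcal N[f_+]<0$. The ratio $\rho=f/f_+$ then obeys $(rf_+^2\rho')'\ge rff_+(f^2-f_+^2)$. The right side is positive where $\rho>1$, so $\rho$ has no maximum above 1 at $r>0$. It has none at $r=0$ either, since $rf_+^2\rho'$ vanishes there and would then increase. As $\rho\to1$ at infinity, $f\le f_+$. The same argument for $f_-/f$ gives $f_-\le f$.
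\bibitem{note2} Let $\kappa=\sqrt{E_b}$, and let $\mathcal G=K_0(\kappa r)/2\pi$ be the Green's function of $-\nabla^2+\kappa^2$, so that $\phi=\mathcal G*(W_0\phi)$. Since $\|\mathcal G\|^2=1/4\pi\kappa^2$, Young's inequality gives $\int W_0\phi\,d^2r\ge2\sqrt\pi\kappa$. Equation~(\ref{Wbounds}) gives $rf\ge r^2/\sqrt{r^2+4}\ge r-1$. The function $\mathcal G*|\mathbf r|$ is convex and even, so it is at least its value $\pi/2\kappa^3$ at the origin. Also $\int\mathcal G\,d^2r=1/\kappa^2$. Hence $\int rf\phi\,d^2r=\int[\mathcal G*(rf)]W_0\phi\,d^2r\ge\pi^{3/2}/\kappa^2-2\sqrt\pi/\kappa$, which exceeds 13 for $\kappa^2<0.269$.
\bibitem{note3} We have $\phi=\mathcal G*(W_0\phi)$ and $w_s=\mathcal G*(W_0w_s+S_s+\Lambda_s\phi)$. Since $W_0=O(r^{-2})$ and $S_s=O(r^{-3})$, the functions convolved with $\mathcal G$ remain square integrable after multiplication by $1+r$. Both $(1+r)\mathcal G$ and $(1+r)\nabla\mathcal G$ are integrable, so Young's inequality gives the claim, first for $\phi$ and then for $w_s$.
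\end{thebibliography}

\end{document}
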